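# Settling the Round–Communication Tradeoff of Pointer Chasing

Claude

*Autonomous unpublished manuscript*

## Abstract

Pointer chasing has been the standard witness to the power of interaction since Papadimitriou and Sipser [JCSS'84]. Two parties can follow $k$ pointers on a domain of size $n$ with $k$ short messages. For fixed $k$, saving one round costs $\Theta(n\log^{(k-1)}n)$ bits. The cost of saving more rounds was known only in special cases.

We determine this cost for all fixed $k$ and all numbers of rounds $r<k$. It is always $\Theta(n\log^{(j)}n)$, where the integer $j=j(k,r)$ is given by an explicit recurrence. The answer is the same for deterministic and randomized protocols, and for arbitrary functions and permutations. For each $j\ge2$, the largest number of pointers that can be followed with $O(n\log^{(j)}n)$ bits is $(2-2/j+o(1))\,r^{j/(j-1)}$.

In particular, $\Omega(n\log n)$ bits are required exactly when $k>r^2$, or when $k>r^2+r$ if only one bit of the last pointer is wanted. These two lower bounds hold with an absolute constant for all $k\le n^{1/1000}$. They answer a question raised by Zhang [arXiv'26] in work on graph connectivity. Previously, no $\Omega(n\log n)$ lower bound for pointer chasing was known for three rounds.

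## 1 Introduction

In the pointer chasing problem $\mathsf{PC}_{n,k}$, the input consists of functions $f_1,\dots,f_k:[n]\to[n]$. Alice has those of odd index and Bob has those of even index. With $v_0=1$ and $v_i=f_i(v_{i-1})$, the task is to find $v_k$. The bit version $\mathsf{bPC}_{n,k}$ asks only for the parity of $v_k$. We write $\mathsf{PC\text{-}Perm}_{n,k}$ and $\mathsf{bPC\text{-}Perm}_{n,k}$ for the restrictions to permutations. The problem goes back to [PS84]. It underlies the round hierarchy [NW93] and many multi-pass lower bounds for graph problems [FKMSZ08, GO16].

Throughout, an $r$-round protocol has $r$ alternating messages. Bob sends the first, and whoever receives the last announces the answer. (Letting Alice start amounts to replacing $k$ by $k-1$.)

For $k\le r$, the problem takes $O(k\log n)$ bits. For fixed $k=r+1$, it takes $\Theta(n\log^{(r)}n)$ bits [DJS98, PRV01]. The bit version takes $O(n)$ bits for fixed $k\le2r$ and becomes superlinear beyond that [PRV01].

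Larger $k$ has recently attracted attention because of graph connectivity. Radhakrishnan, Reddy and Venkat [RRV26] proved that two-round protocols need $\Omega(n\log n)$ bits for $\mathsf{PC\text{-}Perm}_{n,5}$ and $\mathsf{bPC\text{-}Perm}_{n,7}$. From this they derived an optimal two-round bound for connectivity. They also showed that $O(nk\log\log n)$ bits suffice with about $k/3$ rounds.

For permutations, Zhang [Zha26] reached that cost with $k=r^2$, and with $k=r^2+r$ in the bit version. Zhang then handled connectivity through a different problem and left three matters open:

1. whether three rounds require $\Omega(n\log n)$ bits for $\mathsf{bPC\text{-}Perm}_{n,13}$;
2. whether any variant of pointer chasing requires $\Omega(n\log n)$ bits for larger $r$, even when $r$ is far below $\sqrt k$;
3. whether arbitrary functions also admit protocols with far fewer than $k$ rounds at this cost.

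### 1.1 Our Results

The answer to all three is yes, and we obtain the entire tradeoff. Section 3 defines integers $K_j(r)$ by a short recurrence, with $K_1(r)=\infty$.

**Theorem 1.1** (Consequence of Theorems 4.1 and 5.1). *Fix $k>r\ge1$, and let $j$ be the largest integer with $k\le K_j(r)$. The $r$-round deterministic and randomized communication complexities of $\mathsf{PC}_{n,k}$ and $\mathsf{PC\text{-}Perm}_{n,k}$ are all*
$$\Theta\big(n\log^{(j)}n\big).$$
*For $k>2r$, the same holds for the bit versions, with $j$ the largest integer such that $k-r\le K_j(r)$.*

We have $K_2(r)=r^2$. Appendix A shows that for every fixed $j\ge2$,
$$K_j(r)=\Big(2-\frac2j+o(1)\Big)\,r^{\,j/(j-1)}\qquad(r\to\infty).$$
So one more logarithm is applied each time $r$ passes a threshold of order $k^{1/2},k^{2/3},k^{3/4},\dots$. The first values are as follows.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
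| $K_2(r)$ | 1 | 4 | 9 | 16 | 25 | 36 | 49 | 64 |
| $K_3(r)$ | 1 | 2 | 5 | 8 | 11 | 14 | 19 | 24 |
| $K_4(r)$ | 1 | 2 | 3 | 6 | 7 | 10 | 13 | 16 |

Theorem 1.1 also applies to the original problem of [PS84], where each party has a single function. That problem is a special case of $\mathsf{PC}_{n,k}$, and $\mathsf{PC}_{n,k}$ embeds in it on a domain of size $O(kn)$.

Our lower bounds allow $k$ to grow and lose no factor depending on $k$ or $r$. The most important case is the following.

**Theorem 1.2** (Special case of Theorem 4.1). *There is an absolute constant $\gamma>0$ such that, for all large $n$ and all $k\le n^{1/1000}$, every $r$-round randomized protocol needs $\gamma n\log n$ bits for $\mathsf{PC\text{-}Perm}_{n,k}$ if $k>r^2$, and for $\mathsf{bPC\text{-}Perm}_{n,k}$ if $k>r^2+r$.*

Hence, for fixed $r$, the protocols of [Zha26] cannot be extended by even one pointer.

We do not determine the dependence on $k$: our upper and lower bounds differ by a factor polynomial in $k$. We also prove nothing about quantum protocols, or about connectivity with unrestricted rounds.

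### 1.2 Related Work

**Growing $k$.** Most earlier work treats the loss of one round and optimizes the dependence on $k$. For the single-function problem, the randomized complexity lies between $\Omega(n/k+k)$ and $O((n/k+k)\log n)$ [NW93, Yeh20, MYZ25]. Unrestricted interaction is studied in [FORR25]. Mittal [Mit26] announced an $\Omega(n)$ bound for $k/1000$ rounds when the whole path must be output. These results concern polynomial factors in $k$, and none gives a lower bound superlinear in $n$ for fixed $k$.

**Techniques.** Our protocol combines two known ideas. Shrinking a set of candidates exponentially from round to round is from [DJS98]. Growing a coloring outward from a middle layer, before the starting vertex is known, is from [Zha26].

In the lower bound, each level costs one exponential, as with the transfer lemma of [PRV01]. Lemma 4.4 is a form of the pinning argument of [Mon08, RT12]. The main new ingredients are Lemmas 4.3 and 4.6.

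## 2 Technical Overview

### 2.1 Protocols

Suppose a party knows a set of candidates for $v_{i-1}$. It can split the set into much smaller parts and send the image of each part under $f_i$. Anyone who later learns $v_{i-1}$ then has a much smaller candidate set for $v_i$. We call this data a *bridge* over layer $i$. Only a few rounds of exponential shrinking are needed to reach single vertices, and we index them by *levels*.

The other party owns both neighboring layers, so it can lengthen the bridge by one layer at each end. A bridge built $s$ rounds ago therefore spans $2s+1$ layers. When the known part of the path reaches its left end, a candidate set appears $2s+1$ layers ahead, and a bridge of the next level can be started there. Our protocol builds every bridge it can as early as it can. The recurrence for $K_j(r)$ records how far this gets.

### 2.2 Lower Bound

We show that no protocol does better. The central statement is a speed limit. What the transcript says about the two ends of an interval of $2s+1$ layers is bounded by what it said $s$ rounds earlier about the middle layer.

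Suppose both end layers of an interval belong to the party who has just spoken, and that this party's pointers along the path are still hard to guess. Then the path meets the listener's functions at well-spread positions. We reveal a small random sample of each input, after which a few values of the listener's functions say almost nothing about a further value at a random position.

A second-moment argument now shows that the listener's *entire input* barely changes the distribution of the endpoint of the interval. So the listener's next message does not change it either. We can therefore alternate between stripping the two end layers and going back one round.

It remains to show that the pointers do stay hard to guess. A message can reveal much about only a small fraction of the pointers. The speed limit keeps the speaker from aiming this fraction at the path.

## 3 Preliminaries

**Notation.** Logarithms are binary, $\log^{(j)}$ is the $j$-fold iterate, and $\log^{(0)}n=n$. We write $v_{<i}=(v_0,\dots,v_{i-1})$ and $x_+=\max(x,0)$. *Layer $i$* refers to $f_i$.

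The speaker of round $t$ owns the layers $i\equiv t+1\pmod 2$, which we call *$t$-layers*. The other party is the *listener*. Alice counts as the speaker of an empty round $0$.

**Thresholds.** Fix $J\ge2$. Define $h_\ell(t)$ for $\ell\in[J]$ and $t\ge0$ by $h_\ell(0)=0$, by $h_1(t)=\infty$ for $t\ge1$, and, for $1\le\ell<J$, by
$$h_{\ell+1}(t+1)=h_J(t)+s_\ell(t),\qquad s_\ell(t)=\min\{s\in\{0,\dots,t\}:\ h_J(t)+s\ge h_\ell(t-s)\}.$$
The choice $s=t$ always qualifies. Put
$$G_\ell(t)=t+1+2h_\ell(t),\qquad g_t=G_J(t),\qquad K_J(r)=g_r-1.$$
Informally, $G_\ell(t)$ is the first layer at which the speaker of round $t$ cannot build a bridge of level $\ell$. For $J=2$ we have $s_1(t)=t$, so $K_2(r)=r^2$.

**Fact 3.1.** *The following hold.*

1. *$g_t$ is a $t$-layer, and $g_{t+1}>g_t$.*
2. *For $s=s_\ell(t)$, we have $G_{\ell+1}(t+1)=g_t+2s+1$ and $g_t+s\ge G_\ell(t-s)$.*
3. *For $0\le s<s_\ell(t)$, we have $g_t+s<G_\ell(t-s)$.*
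4. *$K_J(r)=r$ whenever $J>r$.*

*Proof.* The first three items are immediate from the definition. For the last, induction on $t<J$ gives $h_\ell(t)=0$ for all $\ell>t$. ∎

**Information theory.** We write $\mathbb H$ for entropy, $\mathbb I$ for mutual information, and $d(\cdot,\cdot)$ for total variation distance. We use Pinsker's inequality and the variational inequality
$$\mathbb E_\mu[\varphi]\le \mathbb D_{\mathsf{KL}}(\mu\Vert\nu)+\log\mathbb E_\nu[2^\varphi].\tag{1}$$

For a nonnegative function $p$ on a finite set and $\theta\ge0$, define the *excess*
$$\mathrm{ex}_\theta(p)=\sum_y(p(y)-\theta)_+.$$

**Fact 3.2.** *The excess is monotone and convex in $p$. Moreover,*

1. *$\mathrm{ex}_\theta(p)\le\mathrm{ex}_\theta(q)+\sum_y(p(y)-q(y))_+$;*
2. *$\sum_{y\in B}p(y)\le\theta|B|+\mathrm{ex}_\theta(p)$ for every set $B$;*
3. *$\mathrm{ex}_\theta(pT)\le\mathrm{ex}_\theta(p)$ for every doubly stochastic matrix $T$.*

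The last item holds because $(pT)(y)-\theta=\sum_u(p(u)-\theta)T(u,y)$.

**Communication complexity.** Cost is the worst-case total number of bits. Randomized protocols have public coins and err with probability at most $1/3$.

## 4 Lower Bound for Pointer Chasing

**Theorem 4.1.** *Let $J\ge2$ and $\gamma=1/(20000J)$. Let $n$ be sufficiently large in terms of $J$, and let $k\le(\log^{(J-2)}n)^{1/1000}$. Every $r$-round randomized protocol needs more than $\gamma n\log^{(J-1)}n$ bits*

1. *for $\mathsf{PC\text{-}Perm}_{n,k}$, if $k>K_J(r)$;*
2. *for $\mathsf{bPC\text{-}Perm}_{n,k}$, if $k>K_J(r)+r$.*

Let $F=(F_1,\dots,F_k)$ be independent uniform permutations, with path $V=(V_0,\dots,V_k)$. Put $L=\log^{(J-1)}n$. Fix a deterministic $r$-round protocol with $C\le\gamma nL$ bits. It suffices to show that it succeeds with probability less than $2/3$. Note that $r<k\le n^{1/1000}$. All $o(1)$ terms below are uniform in $k$ and $r$.

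**Parameters.** Set
$$\Lambda=n^{1/100},\quad\eta=n^{-1/9},\quad\varepsilon=n^{-1/30},\quad\Lambda_0=1,\quad\Lambda_\ell=2^{L\Lambda_{\ell-1}/100}\ \ (1\le\ell<J).$$
We claim $\Lambda_\ell\le(\log^{(J-1-\ell)}n)^{1/100}$ for $\ell\ge1$. This is an equality for $\ell=1$. For $\ell\ge2$, put $y=\log^{(J-\ell)}n\ge2^L$. Then induction gives $\log\Lambda_\ell\le Ly^{1/100}/100\le y/100$. Therefore
$$k^4\le\Lambda_1\le\dots\le\Lambda_{J-1}\le\Lambda.\tag{2}$$

**The augmented transcript.** A *probe* of a party is a fresh uniform $u\in[n]$ together with the values at $u$ of all that party's functions. Let $M=\lceil n^{1/2}\rceil$. After each message, we draw $m$ uniformly from $\{0,\dots,M-1\}$ and reveal $m$ probes of the speaker. The protocol itself ignores them.

Let $Z_t$ consist of all messages and probes through round $t$, with $Z_0$ empty. Let $W_t$ be the input of the listener of round $t$. We use three consequences of the rectangle property.

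- Given $Z_t$ and any prefix $V_{<i}$, the two inputs are independent.
- For $t\ge1$, the distribution of $W_t$ given $(Z_t,V_{<i})$ equals its distribution given $(Z_{t-1},V_{<i})$.
- $Z_{t+1}$ is a function of $Z_t$, $W_t$ and fresh coins.

Define
$$T^t_i(u,y)=\Pr(F_i(u)=y\mid Z_t),\qquad P^t_i(y)=\Pr(V_i=y\mid Z_t,V_{<i}),\qquad X^t_i=nP^t_i(V_i).$$
Each $T^t_i$ is doubly stochastic. Also $X^0_i=1$, and $X^t_i=X^{t-1}_i$ if $t\ge1$ and $i$ is not a $t$-layer.

**Checks.** A *check* is a pair $(t,i)$, where $t\in[r]$ and $i$ is a $t$-layer with $g_t\le i\le k$. Its *level* is the least $\ell$ with $i\ge G_{\ell+1}(t)$. The level lies in $[J-1]$.

A pair $(u,y)$ is *heavy* for a level-$\ell$ check $(t,i)$ if $nT^t_i(u,y)>\Lambda_\ell/2$. The check *passes* if $(V_{i-1},V_i)$ is not heavy for it and $X^t_i\le\Lambda_\ell$.

Let $\mathcal G_t(j)$ be the event that all checks $(t',i)$ with $t'\le t$ and $i\le j$ pass. It is determined by $(Z_t,V_{\le j})$. Using the check $(t,i)$ or $(t-1,i)$, or the identity $X^0_i=1$, we get
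$$\mathcal G_t(i)\ \Longrightarrow\ X^t_i\le\Lambda\qquad\text{for all }g_t\le i\le k.\tag{3}$$

The theorem rests on two lemmas.

**Lemma 4.2.** $\Pr(\mathcal G_r(k))\ge0.99-o(1)$.

**Lemma 4.3.** *Let $0\le t\le r$, let $i$ be a $t$-layer, and let $g_t\le i\le j\le k$. Let $\varphi\in[0,1]$ be a function of $(Z_t,V_{\le j})$ that vanishes outside $\mathcal G_t(j)$. Then*
$$\mathbb E\,\Big|\mathbb E[\varphi\mid Z_t,V_{<i},W_t]-\mathbb E[\varphi\mid Z_t,V_{<i}]\Big|\le\varepsilon/\Lambda.$$

We derive the theorem first. The lemmas are proved in Sections 4.2 and 4.1, respectively.

*Proof of Theorem 4.1.* For the first part, let $j$ be the last $r$-layer in $[k]$. Since $k\ge g_r$, we have $j\ge g_r$. If $j<k$, then $F_k$ is a permutation contained in $W_r$. So in either case, the protocol is correct exactly when $V_j$ equals a certain vertex determined by $(Z_r,W_r)$.

Given $(Z_r,V_{<j},W_r)$, the vertex $V_j$ has distribution $P^r_j$. By (3), the probability that the protocol is correct and $\mathcal G_r(k)$ holds is at most $\Lambda/n$. By Lemma 4.2, the success probability is at most $0.01+o(1)$.

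For the second part, we have $k\ge g_r+r$. For $0\le t\le r$, put $i_t=g_r+r-t$. This is a $t$-layer with $g_t\le i_t\le k$. For $x\in\{0,1\}$, define
$$b_t(x)=\Pr\big(V_k\equiv x\ (\mathrm{mod}\ 2),\ \mathcal G_t(k)\mid Z_t,V_{<i_t},W_t\big),\qquad\beta_t=\mathbb E\,\mathrm{ex}_{1/2}(b_t).$$
Under the conditioning for $t=0$, the vertex $V_k$ is uniform. So $\beta_0\le1/n$.

Let $t\ge1$. By Lemma 4.3, dropping $W_t$ from the conditioning changes $b_t$ by at most $2\varepsilon/\Lambda\le\varepsilon$ in expected $\ell_1$ norm. The resulting function is pointwise at most $\mathbb E[b_{t-1}\mid Z_t,V_{<i_t}]$. Indeed, $\mathcal G_t(k)\subseteq\mathcal G_{t-1}(k)$, and $(Z_t,V_{<i_t})$ is a function of $(Z_{t-1},V_{<i_{t-1}},W_{t-1})$ and fresh coins. Fact 3.2 gives $\beta_t\le\beta_{t-1}+\varepsilon$, so $\beta_r=o(1)$.

The output is a function of $(Z_r,W_r)$. By Fact 3.2(2) and Lemma 4.2, it is correct with probability at most $1/2+\beta_r+0.01+o(1)<2/3$. ∎

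### 4.1 Proof of Lemma 4.3

The purpose of the probes is to make the matrices $T^t_i$ insensitive to any small amount of further information.

**Lemma 4.4.** *Let $0\le t\le r$ and $i\in[k]$. Let $Y$ be any random variable, jointly distributed with $(F,Z_t)$, that takes at most $n^{2k}$ values. Then*
$$\mathbb E_{Z_t,Y}\ \mathbb E_{u\sim[n]}\ d\big(\mathrm{law}(F_i(u)\mid Z_t,Y),\ T^t_i(u,\cdot)\big)\le\eta.$$

*Proof.* Let $B=\lceil n^{1/4}\rceil$, and let $Q_1,\dots,Q_B$ be fresh probes of the owner of layer $i$. Put
$$\kappa=\mathbb H(Q_1\mid Z_t)-\tfrac1B\,\mathbb H(Q_1,\dots,Q_B\mid Z_t).$$
We first show that $\kappa=O(kn^{-1/4}\log n)$. The quantity $\kappa$ does not change in a round in which the owner listens. So we may assume that the owner spoke in round $t\ge1$, or that $t=0$.

Let $a_m$ be the entropy of a probe, conditioned on $m$ other probes and on everything revealed before the probing in round $t$. By exchangeability, $a_m$ is nonincreasing in $m$. Also $0\le a_m\le(k+1)\log n$. If $t\ge1$, then
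$$\kappa\le\frac1M\sum_{m=0}^{M-1}(a_m-a_{m+B})\le\frac{B(k+1)\log n}{M}.$$
If $t=0$, the permutations are uniform, and
$$\kappa\le a_0-a_B\le k\big(\log n-(1-B/n)\log(n-B)\big)=O(kB\log n/n).$$

Next, subadditivity gives
$$B\cdot\mathbb H(Q_1\mid Z_t,Y)\ge\mathbb H(Q_1,\dots,Q_B\mid Z_t,Y)\ge\mathbb H(Q_1,\dots,Q_B\mid Z_t)-2k\log n.$$
Hence $\mathbb I(Q_1;Y\mid Z_t)\le\kappa+2k\log n/B=O(kn^{-1/4}\log n)$. The left side is at least $\mathbb E_u\,\mathbb I(F_i(u);Y\mid Z_t)$. By the inequalities of Pinsker and Jensen, the expected distance is $O(n^{-1/8}\sqrt{k\log n})\le\eta$. ∎

As a first consequence, the path is almost a Markov chain.

**Lemma 4.5.** *For $0\le t\le r$ and $2\le i\le k$,*
$$\mathbb E\Big[\mathbf 1(X^t_{i-1}\le\Lambda)\cdot d\big(P^t_i,\ T^t_i(V_{i-1},\cdot)\big)\Big]\le\Lambda\eta.$$

*Proof.* Take $Y=V_{<i-1}$. Given $(Z_t,Y)$, the vertex $V_{i-1}$ depends only on the input of the party who does not own layer $i$. So when $V_{i-1}=u$, we have $P^t_i=\mathrm{law}(F_i(u)\mid Z_t,Y)$. The indicator keeps only those $u$ of conditional probability at most $\Lambda/n$. Now apply Lemma 4.4. ∎

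*Proof of Lemma 4.3.* Write $Z=Z_t$ and $W=W_t$, and let $A$ be the speaker's input. Given $(Z,V_{<i})$, draw a copy $A'$ of $A$ independently of $(A,W)$. Let $V'$ be the path of the input $(A',W)$, and let $\varphi'=\varphi(Z,V'_{\le j})$. Then $V'_{<i}=V_{<i}$, and
$$\begin{aligned}\mathbb E\big(\mathbb E[\varphi\mid Z,V_{<i},W]-\mathbb E[\varphi\mid Z,V_{<i}]\big)^2&=\mathbb E[\varphi\varphi']-\mathbb E\big[\varphi\cdot\mathbb E[\varphi'\mid Z,V_{<i}]\big]\\&\le\mathbb E\,\big|\mathbb E[\varphi'\mid Z,V]-\mathbb E[\varphi'\mid Z,V_{<i}]\big|.\end{aligned}\tag{4}$$

The two conditional expectations on the right correspond to two ways of generating $V'_i,\dots,V'_j$. At step $l$, the first process samples from $\mathrm{law}(V'_l\mid Z,V,V'_{<l})$. The second samples from $\mathrm{law}(V'_l\mid Z,V'_{<l})$.

Couple each step optimally. Stop when the processes disagree, or when their common prefix violates the event $\mathcal G_t$. In the latter case $\varphi'=0$ in both. So (4) is at most the probability of stopping at a disagreement. At step $l$, this probability is bounded by the expected distance between the two laws, restricted to prefixes satisfying $\mathcal G_t(l-1)$. Here the prefix has its true distribution, which is that of the first process.

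Given $(Z,V_{<i})$, the variables $A,A',W$ are independent. Fixing $V$ and a prefix of $V'$ constrains each of them separately, and constrains $A'$ only through the prefix of $V'$. So if $l$ is a $t$-layer, the two laws at step $l$ coincide.

Otherwise $l\ge i+1$ and $l-1$ is a $t$-layer. Put $Y'=V'_{<l-1}$ and $Y=(V,Y')$. Given $(Z,Y)$, the vertex $V'_{l-1}$ is independent of $W$, and its law is the same as given $(Z,Y')$. When it equals $u$, the two laws at step $l$ are
$$\mathrm{law}(F_l(u)\mid Z,Y)\qquad\text{and}\qquad\mathrm{law}(F_l(u)\mid Z,Y').$$
By (3), only values $u$ of conditional probability at most $\Lambda/n$ matter. Apply Lemma 4.4 to $Y$ and to $Y'$. The probability of a disagreement at step $l$ is then at most $2\Lambda\eta$.

Thus (4) is at most $2k\Lambda\eta$. The lemma follows from Cauchy–Schwarz, since $\sqrt{2k\Lambda\eta}\le\sqrt2\,n^{-1/20}\le\varepsilon/\Lambda$. ∎

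### 4.2 Proof of Lemma 4.2

For $i\le j$, define
$$\begin{aligned}p^t_{i,j}(y)&=\Pr\big(V_j=y,\ \mathcal G_t(j)\mid Z_t,V_{<i}\big),\\ \widehat p^{\,t}_{i,j}(y)&=\Pr\big(V_j=y,\ \mathcal G_t(j)\mid Z_t,V_{<i},W_t\big).\end{aligned}$$
The next lemma is the speed limit described in Section 2.2. It bounds how well the next speaker can locate the path.

**Lemma 4.6.** *Let $(t+1,j+1)$ be a check of level $\ell$, and let $\theta=\Lambda_{\ell-1}/n$. There is an index $i\le j$ such that $\mathbb E\,\mathrm{ex}_\theta(\widehat p^{\,t}_{i,j})\le2r\varepsilon$.*

*Proof.* Write $\delta^\tau(a,b)=\mathbb E\,\mathrm{ex}_\theta(p^\tau_{a,b})$ and $\widehat\delta^{\,\tau}(a,b)=\mathbb E\,\mathrm{ex}_\theta(\widehat p^{\,\tau}_{a,b})$. For $0\le\tau<r$ and $g_\tau\le a\le b\le k$, we prove four inequalities:
$$\delta^\tau(a,b)\le\delta^\tau(a+1,b)\qquad\text{if }a<b,\tag{5}$$
$$\delta^\tau(a,b)\le\delta^\tau(a,b-1)+\varepsilon\qquad\text{if }a<b,\tag{6}$$
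$$\delta^{\tau+1}(a,b)\le\widehat\delta^{\,\tau}(a,b),\tag{7}$$
$$\widehat\delta^{\,\tau}(a,b)\le\delta^\tau(a,b)+\varepsilon\qquad\text{if }a,b\text{ are }\tau\text{-layers}.\tag{8}$$

Inequality (5) follows from convexity. So does (7), because $\mathcal G_{\tau+1}(b)\subseteq\mathcal G_\tau(b)$ and $Z_{\tau+1}$ is a function of $(Z_\tau,W_\tau)$ and fresh coins.

For (6), observe that
$$p^\tau_{a,b}(y)\le\mathbb E\big[\mathbf 1(\mathcal G_\tau(b-1))\,P^\tau_b(y)\mid Z_\tau,V_{<a}\big].$$
Replacing $P^\tau_b(y)$ with $T^\tau_b(V_{b-1},y)$ turns the right side into $(p^\tau_{a,b-1}T^\tau_b)(y)$. By (3), Lemma 4.5 and Fact 3.2(1), this replacement lowers the expected excess by at most $\Lambda\eta\le\varepsilon$. Fact 3.2(3) then gives (6).

For (8), note that $V_b$ is independent of $W_\tau$ given $(Z_\tau,V_{<b})$, since $b$ is a $\tau$-layer. This settles the case $a=b$. For $a<b$, both $p^\tau_{a,b}(y)$ and $\widehat p^{\,\tau}_{a,b}(y)$ are conditional expectations of
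$$\psi_y=\Pr\big(V_b=y,\ \mathcal G_\tau(b)\mid Z_\tau,V_{<b}\big).$$
The function $\psi_y$ vanishes outside $\mathcal G_\tau(b-1)$, and it is at most $\Lambda/n$ by (3). Lemma 4.3, applied to $n\psi_y/\Lambda$, gives
$$\mathbb E\,\big|\widehat p^{\,\tau}_{a,b}(y)-p^\tau_{a,b}(y)\big|\le\varepsilon/n.$$
Summing over $y$ proves (8).

Chaining the four inequalities shows that, for $1\le\tau<r$ and $\tau$-layers $g_\tau\le a<b\le k$,
$$\delta^\tau(a,b)\le\delta^{\tau-1}(a+1,b-1)+2\varepsilon.\tag{9}$$

Now take $s=s_\ell(t)$, $i=j-2s$ and $m=j-s$. Since $j+1\ge G_{\ell+1}(t+1)$, Fact 3.1(2) gives $i\ge g_t$ and $m\ge G_\ell(t-s)$. One use of (8) and $s$ uses of (9) yield
$$\widehat\delta^{\,t}(i,j)\le\delta^{t-s}(m,m)+(2s+1)\varepsilon.$$

If $s=t$, then $p^0_{m,m}$ is uniform. If $s<t$, then $(t-s,m)$ is a check of level at most $\ell-1$. In both cases $p^{t-s}_{m,m}\le\theta$ pointwise, so $\delta^{t-s}(m,m)=0$. Finally, $2s+1\le2r$. ∎

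We also need to know that few pointers are ever heavy. For $\ell\in[J-1]$, let
$$H_\ell=\{(i,u,y):\ nT^t_i(u,y)>\Lambda_\ell/2\text{ for some }t\in[r]\},$$
and let $N_\ell$ be the number of triples in $H_\ell$ with $F_i(u)=y$.

**Lemma 4.7.** $\mathbb E\,N_\ell\le2(C+9n)/\log\Lambda_\ell$.

*Proof.* The set $H_\ell$ is determined by $Z_r$. Each row of each $T^t_i$ sums to $1$, so $|H_\ell|\le2k^2n^2/\Lambda_\ell$.

A uniform permutation contains $h$ prescribed pairs with probability at most $(n-h)!/n!\le(e/n)^h$. Fix a set $H$ of triples, and let $N$ count those realized by independent uniform permutations. For $x\ge0$, expanding over subsets of $H$ gives
$$\mathbb E(1+x)^N\le\sum_{S\subseteq H}(ex/n)^{|S|}\le\exp(ex|H|/n).$$

Take $1+x=\sqrt{\Lambda_\ell}$. For each value of $Z_r$, apply (1) with $\mu$ the conditional law of $F$ and $\nu$ its prior. Averaging, and using (2), we obtain
$$\tfrac12\log\Lambda_\ell\cdot\mathbb E\,N_\ell\le\mathbb I(F;Z_r)+\frac{8k^2n}{\sqrt{\Lambda_\ell}}\le\mathbb I(F;Z_r)+8n.$$
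The numbers and positions of the probes are independent of $F$. Hence $\mathbb I(F;Z_r)\le C+rMk\log n\le C+n$. ∎

*Proof of Lemma 4.2.* If some check fails, consider a failed check $(t+1,j+1)$ with $t$ as small as possible. Then $\mathcal G_t(k)$ holds. Let $\ell$ be the level of this check. It can fail in two ways.

First, $(V_j,V_{j+1})$ may fail to be heavy while $X^{t+1}_{j+1}>\Lambda_\ell$. Here $j\ge g_t$ is a $t$-layer, so $X^{t+1}_j=X^t_j\le\Lambda$ by (3). The value $y$ of $V_{j+1}$ satisfies $P^{t+1}_{j+1}(y)>2T^{t+1}_{j+1}(V_j,y)$. The total conditional probability of such $y$ is at most twice the distance between these two distributions. By Lemma 4.5, this case has probability at most $2\Lambda\eta\le\varepsilon$.

Second, $(V_j,V_{j+1})$ may be heavy. Let $B$ be the set of $u$ such that $(u,F_{j+1}(u))$ is heavy for this check and for no earlier check on layer $j+1$. Since $\mathcal G_t(k)$ holds, we have $V_j\in B$. The set $B$ is a function of $(Z_t,W_t)$ and fresh coins. With $i$ from Lemma 4.6, Fact 3.2(2) bounds the probability of this case by
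$$\mathbb E\sum_{y\in B}\widehat p^{\,t}_{i,j}(y)\le\frac{\Lambda_{\ell-1}}n\,\mathbb E|B|+2r\varepsilon.$$

The sets $B$ belonging to different checks on one layer are disjoint. So their sizes, summed over all checks of level $\ell$, total at most $N_\ell$. There are at most $k^2$ checks. Using Lemma 4.7 and $\log\Lambda_\ell=L\Lambda_{\ell-1}/100$, we conclude that
$$\begin{aligned}1-\Pr(\mathcal G_r(k))&\le\sum_{\ell=1}^{J-1}\frac{\Lambda_{\ell-1}}n\,\mathbb E\,N_\ell+k^2(2r+1)\varepsilon\\&\le\frac{200J(C+9n)}{nL}+o(1)\le0.01+o(1).\end{aligned}$$
∎

## 5 Optimal Protocols for Pointer Chasing

**Theorem 5.1.** *Let $J\ge1$, and let $n$ be sufficiently large in terms of $J$. There is an $r$-round deterministic protocol with $O(J(k+r)^3\,n\log^{(J)}n)$ bits*

1. *for $\mathsf{PC}_{n,k}$, if $k\le K_J(r)$;*
2. *for $\mathsf{bPC}_{n,k}$, if $k\le K_J(r)+r$.*

For $J=1$, Bob sends his input. Assume $J\ge2$. Put $q_0=1$, put $q_\ell=\log^{(J-\ell)}n$ for $\ell\in[J]$, and let $n_\ell=\lceil n/q_\ell\rceil$. Then $n=n_0\ge\dots\ge n_J=1$. An *$\ell$-set for $v_i$* is a set of at most $n_\ell$ vertices that contains $v_i$.

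A *level-$\ell$ bridge over layers $a,\dots,b$* consists of

- an $(\ell-1)$-set $D$ for $v_{a-1}$;
- a coloring $\chi$ of $D$ with $\lceil n_{\ell-1}/n_\ell\rceil$ colors;
- a set $S_c$ of at most $n_\ell$ vertices for each color $c$, such that $v_b\in S_{\chi(v_{a-1})}$.

Given the bridge and $v_{a-1}$, one obtains an $\ell$-set for $v_b$.

A set of size at most $n_\ell$ can be described with $O(n_\ell\log(2q_\ell))$ bits. So a bridge takes $O(n_{\ell-1}\log(2q_\ell))$ bits. This is $O(n\log^{(J)}n)$ for $\ell=1$. It is $O(n)$ for $\ell\ge2$, because then $\log q_\ell=q_{\ell-1}$.

**Protocol.** In round $t$, the speaker does the following.

1. *Build.* For each $\ell\in[J]$ and each $t$-layer $i\le k$ with $i<G_\ell(t)$, take a known $(\ell-1)$-set $D$ for $v_{i-1}$. Split it into color classes $D_c$ of size at most $n_\ell$. Send the level-$\ell$ bridge over layer $i$ with $S_c=f_i(D_c)$.
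2. *Extend.* For each level-$\ell$ bridge $(D,\chi,(S_c))$ over $a,\dots,b$ received in round $t-1$, with $a>1$ and $b<k$, take a known $(\ell-1)$-set $E$ for $v_{a-2}$. Send the bridge over $a-1,\dots,b+1$ given by
$$\big(E\cap f_{a-1}^{-1}(D),\ \ \chi\circ f_{a-1},\ \ (f_{b+1}(S_c))_c\big).$$

The speaker owns layers $a-1$ and $b+1$. Taking images never enlarges a set, and intersecting with $E$ keeps the preimage small. So the extension is a valid bridge even when the functions are not injective.

**Lemma 5.2.** *The speaker always knows the sets required by the protocol. After round $t$, the listener knows $v_i$ for all $i\le\min(k,g_t-1)$.*

*Proof.* We use induction on the round. For $\ell=1$, the set $[n]$ always serves. In round $1$ nothing else is needed, since $G_\ell(1)=2$ for $\ell\ge2$.

Suppose rounds $1,\dots,t$ have been carried out. Every $t$-layer below $g_t$ has just received a level-$J$ bridge, which determines $v_i$ from $v_{i-1}$. The listener owns the remaining layers. This proves the second statement.

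For the building step of round $t+1$, let $1\le\ell<J$, and let $i\le k$ be a $(t+1)$-layer with $i<G_{\ell+1}(t+1)$. We need an $\ell$-set for $v_{i-1}$. If $i<g_t$, then $v_{i-1}$ is known. Otherwise, Fact 3.1(2) gives $i=g_t+2s+1$ for some $0\le s<s_\ell(t)\le t$.

By Fact 3.1(3), a level-$\ell$ bridge was built over layer $g_t+s$ in round $t-s\ge1$. Its extension sent in round $t$ spans layers $g_t,\dots,i-1$. Together with $v_{g_t-1}$, it gives the required set.

For the extension step, consider a level-$\ell$ bridge first built over layer $m$ in round $\tau$. In that round, level-$\ell$ bridges were built over all $\tau$-layers $i\le m$. Each of them made public the $(\ell-1)$-set $D$ for $v_{i-1}$ and the $(\ell-1)$-set $f_i(D)$ for $v_i$. As $v_0$ is public, both parties have had $(\ell-1)$-sets for all of $v_0,\dots,v_m$ since round $\tau$. ∎

*Proof of Theorem 5.1.* If $k\le K_J(r)=g_r-1$, the last listener knows $v_k$ by Lemma 5.2. At most $Jkr$ bridges are built, and each is sent in at most $r$ versions. This gives the stated cost.

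For the bit version, write $K=K_J(r)$. If $k\le K$ we are done. Otherwise, append identity layers until $k=K+r$, which is even. Run the protocol on the first $K$ layers. In addition, the speaker of round $t$, who owns layer $k-t+1$, sends the $n$-bit table
$$u\mapsto f_k\circ\dots\circ f_{k-t+1}(u)\bmod2,$$
computed from the previous table. The last listener looks up $v_K$ in the last table. ∎

*Proof of Theorem 1.1.* Since $K_1(r)=\infty$, and $K_J(r)=r<k$ for $J>r$, the integer $j$ exists. Theorem 5.1 with $J=j$ gives the upper bound. Since $k>K_{j+1}(r)$, Theorem 4.1 with $J=j+1$ gives the lower bound. The bit version follows in the same way, with $k-r>r$ in place of $k$. ∎

## References

- **[DJS98]** C. Damm, S. Jukna, J. Sgall. Some bounds on multiparty communication complexity of pointer jumping. *Computational Complexity* 7(2), 1998.
- **[FKMSZ08]** J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. Graph distances in the data-stream model. *SIAM J. Comput.* 38(5), 2008.
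- **[FORR25]** O. Fischer, R. Oshman, A. Rosén, T. Roth. Pointer chasing with unlimited interaction. arXiv:2508.19158, 2025.
- **[GO16]** V. Guruswami, K. Onak. Superlinear lower bounds for multipass graph processing. *Algorithmica* 76(3), 2016.
- **[Mit26]** P. Mittal. Pointer chasing in fewer rounds is even harder. Seminar abstract, University of Waterloo, February 2026.
- **[Mon08]** A. Montanari. Estimating random variables from random sparse observations. *European Transactions on Telecommunications* 19(4), 2008.
- **[MYZ25]** X. Mao, G. Yang, J. Zhang. Gadgetless lifting beats round elimination: improved lower bounds for pointer chasing. *ITCS*, 2025.
- **[NW93]** N. Nisan, A. Wigderson. Rounds in communication complexity revisited. *SIAM J. Comput.* 22(1), 1993.
- **[PRV01]** S. Ponzio, J. Radhakrishnan, S. Venkatesh. The communication complexity of pointer chasing. *J. Comput. Syst. Sci.* 62(2), 2001.
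- **[PS84]** C. Papadimitriou, M. Sipser. Communication complexity. *J. Comput. Syst. Sci.* 28(2), 1984.
- **[RRV26]** J. Radhakrishnan, C. Reddy, R. Venkat. Optimal two-round communication lower bound for graph connectivity via pointer chasing. *ITCS*, 2026.
- **[RT12]** P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*, 2012.
- **[Yeh20]** A. Yehudayoff. Pointer chasing via triangular discrimination. *Combinatorics, Probability and Computing* 29(4), 2020.
- **[Zha26]** Z. Zhang. Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346, 2026.

## Appendix A: Growth of the Thresholds

**Lemma A.1.** *For fixed $J\ge2$, we have $K_J(r)=(2-2/J+o(1))\,r^{J/(J-1)}$ as $r\to\infty$.*

*Proof.* We know $K_2(r)=r^2$, so let $J\ge3$. Write $\alpha=1/(J-1)$ and $h=h_J$. For $\ell\ge2$ we have
$$h(t)\le h_\ell(t+1)\le h(t)+t,$$
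with equality on the right when $\ell=2$. In particular, $h$ is nondecreasing. Fix $1\le t_0<t_1$. We show
$$(t_0^\alpha-2)(t_1-t_0)-2t_0\ \le\ h(t_1)-h(t_0)\ \le\ (t_1^\alpha+1)(t_1-t_0)+t_1.\tag{10}$$

*Upper bound.* Let $a=\lceil t_1^\alpha\rceil$ and $\lambda(t)=h(t_0)+t_1+a(t-t_0)$. We prove by induction on $t\in[t_0,t_1)$ that
$$h_\ell(t+1)\le\lambda(t)+a^{J+1-\ell}\qquad(2\le\ell\le J).$$
The case $\ell=J$ gives $h(t+1)\le\lambda(t+1)$, and $h(t_0)\le\lambda(t_0)$. So we may assume $h(t)\le\lambda(t)$. The case $\ell=2$ then holds because $t\le a^{J-1}$.

For the index $\ell+1\ge3$, put $s=s_\ell(t)$. If $s\le a^{J-\ell}$, we are done. Otherwise, minimality of $s$ gives $h(t)+s\le h_\ell(t-s+1)$. If $t-s<t_0$, this is at most $h(t_0)+t_1\le\lambda(t)$. If $t-s\ge t_0$, it is at most $\lambda(t-s)+a^{J+1-\ell}\le\lambda(t)$. Thus $h(t_1)\le\lambda(t_1)$.

*Lower bound.* Now let $a=\lfloor t_0^\alpha\rfloor$ and $\lambda(t)=h(t_0)-t_0+(a-1)(t-t_0-a^{J-2})$. We prove by induction on $t\ge t_0$ that
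$$h_\ell(t+1)\ge\lambda(t)+a^{J+1-\ell}\qquad(2\le\ell\le J).$$
For $t\le t_0+a^{J-2}$, the right side is at most $h(t_0)$. For larger $t$, the induction hypothesis gives $h(t)\ge\lambda(t)$. The case $\ell=2$ then holds because $t\ge a^{J-1}$.

For the index $\ell+1\ge3$, put $s=s_\ell(t)$. If $s\ge a^{J-\ell}$, we are done. Otherwise $s+1\le a^{J-\ell}\le a^{J-2}$, so $t-s-1\ge t_0$ and
$$h(t)+s\ge h_\ell(t-s)\ge\lambda(t-s-1)+a^{J+1-\ell}\ge\lambda(t)+a^{J-\ell}.$$
Thus $h(t_1)\ge\lambda(t_1)$, which completes the proof of (10).

Split $[1,r]$ into $m$ nearly equal intervals and sum (10) over them. Letting $r\to\infty$ and then $m\to\infty$ gives $h(r)=(1+o(1))\,r^{1+\alpha}/(1+\alpha)$. The lemma follows from $K_J(r)=r+2h(r)$. ∎
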